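\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\slim}{\mathop{\text{\rm s-lim}}}
\newcommand{\sect}[2]{\bigskip\noindent\S#1. {\bf #2}.\quad}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.}\quad{\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof.}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Long-Range Scattering Theory for Many-Body\\ Hamiltonians Periodic in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction.}\quad Let $N$ particles interact through pair forces of period one. Their state obeys
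\[
i\frac{d\psi}{dt}=H(t)\psi,\qquad H(t)=\tfrac12p^2+\sum_bV_b(t,x^b), \tag{1}
\]
and the bound states are the eigenvectors of the period operator $\Theta=U(1,0)$. The leading example is an atom or molecule, nuclei included, in a laser field. There the potentials are singular and decay only like $|x|^{-1}$. One would like to know that every state eventually breaks up into bound clusters which move apart freely, up to Dollard's phase.

For $N=2$ this is due to Yajima [16] and Howland [7], and for long-range forces to Kitada and Yajima [9]. For arbitrary $N$ and static forces, it was proved by Sigal and Soffer [13] and Graf [6] in the short-range case, and by Derezi\'nski [3] for decay like $|x|^{-\mu}$, $\mu>\sqrt3-1$. These many-body proofs are carried out under an energy cutoff, and (1) conserves no energy.

Nakamura [12] treated three bodies with rapidly decaying periodic potentials, and Adachi [1] electric fields with nonzero mean. M\o ller and Skibsted [11] developed the spectral theory of $\Theta$. The work closest to ours is that of Skibsted [15]. For nonsingular short-range potentials, he constructs the channel wave operators and shows that their ranges span the scattering states whose kinetic energy stays bounded in probability. For $N=3$ he proves that on the remaining scattering states the kinetic energy tends to infinity. He leaves this open for $N\ge4$, and notes that it is unknown whether there are classical orbits of that kind.

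We shall prove that the modified wave operators $\Omega_a^\pm$ exist and that
\[
\cH=\cH_{pp}(\Theta)\oplus\bigoplus_{\#a\ge2}\Ran\Omega_a^\pm\oplus\cH_\infty^\pm , \tag{2}
\]
where $\cH^\pm_\infty$ consists of the states whose kinetic energy tends to infinity. This holds for every $N$, in every dimension, for all $\mu>\sqrt3-1$, and with moving Coulomb singularities. No assumption is made on thresholds or on the decay of bound states. Thus unlimited acceleration is the only way in which completeness can fail. For nonsingular potentials we also show that such acceleration never occurs classically, and that in quantum mechanics it is slower than every power of $t$.

We have not proved that $\cH_\infty^\pm=\{0\}$. Completeness in the usual sense is reduced here to that one question, but is not settled. We also ask more smoothness of the tails of the potentials than [3] and [15] do.

The energy cutoff is replaced by a one-sided estimate. If $M$ is one of Graf's convex functions, the intercept $M-t\dot M$ of its tangent line is almost decreasing along the motion. This classical fact underlies Derezi\'nski's argument. We prove a quantum version for the positive part of the intercept, using only the crude bound $p^2=O(t)$. It makes functions of the position alone almost monotone, and these suffice for the comparison method of Deift and Simon [2]. The commutator expansion is of the kind used by Sigal and Soffer [14], and unbounded propagation observables also appear in [15]. States of zero velocity are identified without Mourre theory, by a compactness argument related to the RAGE theorem and to geometric localization [10].

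The main theorem is stated in \S1 and proved in \S\S2--6. Growth of the energy is treated in \S7, by a high-velocity estimate in the spirit of [5], and Coulomb systems in \S8.

\bigskip\noindent{\bf Notation.}\quad We write $\la B\ra_t=\la\psi(t),B\psi(t)\ra$, $DB=\partial_tB+i[H(t),B]$, $\re B=(B+B^*)/2$ and $A_\pm=\max(\pm A,0)$. The Hessian of $\phi$ is $\phi''$, the $H^1$ norm is $\|\cdot\|_1$, and $1(\cdots)$ is a characteristic function. The relation $\psi(t)\sim\phi(t)$ means $\|\psi(t)-\phi(t)\|\to0$. Commutator identities are understood as forms on $\cD=H^2\cap D(x^2)$. Throughout,
\[
\delta=\sqrt3-1,\qquad\text{so that}\qquad \delta(1+\delta)=2-\delta .
\]

\sect{1}{The main theorem} Let $X$ be the center of mass configuration space of $N$ particles in ${\bf R}^d$, with the mass metric, and let $\cH=L^2(X)$. A cluster decomposition $a$ splits $X=X^a\oplus X_a$ into internal and intercluster coordinates, $x^a=\pi^ax$ and $x_a=\pi_ax$. We write $b\le a$ if $X^b\subset X^a$. A pair of particles is identified with the decomposition in which it is the only nontrivial cluster, and the sum in (1) is over pairs. The sets
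\[
Y_a=X_a\setminus\bigcup_{b\not\le a}X_b
\]
partition $X$.

\stat{Hypothesis A}{Each $V_b=L_b+S_b$ is real, with both terms of period $1$ in $t$. For some $\mu\in(\delta,1]$ and all $\alpha$, the derivatives $\partial_t^k\partial_x^\alpha L_b$, $k=0,1$, are continuous and
\[
|\partial_t^k\partial_x^\alpha L_b(t,x)|\le C_\alpha\la x\ra^{-\mu-|\alpha|}.
\]
Either $S_b=0$, or $d=3$ and $S_b(t,x)=\kappa_b(x-c_b(t))/|x-c_b(t)|$, with $\kappa_b\in C_c^\infty$ and $c_b$ periodic of class $C^1$.}

Let $H_a(t)=\frac12p^2+\sum_{b\le a}V_b=H^a(t)+\frac12p_a^2$. Let $U^a(t,s)$ be the propagator of $H^a(t)$ on $L^2(X^a)$, and let $P^a$ project onto the span of the eigenvectors of $\Theta^a=U^a(1,0)$. Our arguments use only the lattice of subspaces, so whatever is proved for $H$ holds for each $H^a$. Put $I_a=\sum_{b\not\le a}L_b$ and
\[
U_a^D(t)=U^a(t,0)\otimes\exp\Big(-\tfrac i2tp_a^2-i\int_0^tI_a(s,sp_a)\,ds\Big).
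\]

\stat{Theorem 1}{Assume Hypothesis A, and write $\psi(t)=U(t,0)\psi$.

{\rm(a)} The limits $\Omega_a^\pm=\slim_{t\to\pm\infty}U(0,t)U_a^D(t)P^a$ exist for all $a$. For the one-cluster decomposition, $\Omega_a^\pm$ is the projection onto $\cH_{pp}(\Theta)$.

{\rm(b)} There are projection-valued measures $E^\pm$ on $X$, with $E^\pm(X)\le I$, such that
\[
\slim_{t\to\pm\infty}U(0,t)J(x/t)U(t,0)=\int J\,dE^\pm,\qquad J\in C_0(X).
\]
Moreover $\Ran\Omega_a^\pm=\Ran E^\pm(Y_a)$.

{\rm(c)} The decomposition {\rm(2)} holds, with
\[
\cH_\infty^\pm=\{\psi:\ \lim_{t\to\pm\infty}\|1(|p|\le K)\psi(t)\|=0\text{ for every }K\}.
\]
For $\psi\in\cH^\pm_\infty$, one also has $\|1(|x|\le K|t|)\psi(t)\|\to0$ for every $K$.}

The momentum is bounded in probability on the ranges of the $\Omega_a^\pm$. We therefore obtain

\stat{Corollary}{A state $\psi$ is a sum of a bound state and of vectors in the ranges of the $\Omega^+_a$ if and only if
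\[
\lim_{K\to\infty}\liminf_{t\to\infty}\|1(|p|>K)\psi(t)\|=0 .
\]}

For static potentials this condition always holds, and one recovers Derezi\'nski's theorem for our class. Time reversal preserves Hypothesis A, so we consider only $t\to+\infty$ and drop the signs.

\sect{2}{Propagators and convex weights} A {\em comparison Hamiltonian} is an operator $G(t)=H_a(t)+W(t,x)$, $t\ge1$, with $W$ real and
\[
|\partial_t^k\partial_x^\alpha W|\le C_\alpha t^{-\mu-|\alpha|},\qquad k=0,1 .
\]
The operator $H(t)$ is one. By Yajima's theorems [17], $G(t)$ has a unitary propagator which leaves $\cD$ invariant, and solutions with data in $\cD$ are continuous in $\cD$ and of class $C^1$ in $\cH$. The derivative $D$ will refer to whichever $G$ is under discussion.

\stat{Lemma 2.1}{The propagator of a comparison Hamiltonian satisfies
\begin{gather*}
\|U(t,s)-e^{-i(t-s)p^2/2}\|\le C|t-s|^{1/2},\qquad|t-s|\le1, \tag{2.1}\\
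\|pU(t,s)u\|^2\le C\big(\|pu\|^2+(1+|t-s|)\|u\|^2\big). \tag{2.2}
\end{gather*}}

\pf Let $w(t,x)=1+\sum|x^b-c_b(t)|^{-1}$, summed over the singular pairs. In ${\bf R}^3$ the free evolution maps $L^2$ into $L^2_tL_x^{6,2}$ [8], and $|x|^{-1}\in L^{3,\infty}$. Hence
\[
\int_s^{s+1}\|w(t)e^{-i(t-s)p^2/2}u\|^2dt\le C\|u\|^2 .
\]
The potential of $G$ is bounded by $Cw$, so Duhamel's formula gives (2.1). Applied on short intervals, it also gives the last estimate with $U(t,s)$ in place of the free evolution.

The time derivative of the potential is bounded by $Cw^2$. The expectation of $G(t)$ therefore changes by at most $C\|u\|^2$ per unit time. Since the potential has relative form bound zero, (2.2) follows. \qed

Call a smooth function $\phi$ on $X$ {\em admissible} if there is $c>0$ such that, for every $b$, it depends only on $y_b$ in the region $|y^b|<c$.

We recall Graf's construction [6], [4, \S5.2]. Let $R(y)$ be the average of $\max_a(|y_a|^2+\nu_a)$ over positive parameters $\nu_a$. The averaging density is smooth and is concentrated near a point at which $\nu_a$ increases rapidly with $a$. Let $q_a(y)$ be the probability that the maximum is attained at $a$. Then:

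\medskip
(G1) $q_a\ge0$ and $\sum q_a=1$. On $\operatorname{supp}q_a$ one has $|y^a|\le C$, and $|y^b|\ge c>0$ for $b\not\le a$.

(G2) $R$ is admissible, $\sqrt R$ is convex, and $R''\ge2\sum q_a\pi_a$.

(G3) $\partial^\alpha(y\cdot\nabla)^kq_a$ and $\partial^\alpha(y\cdot\nabla)^k(R-y^2)$ are bounded for all $\alpha$ and $k$.
\medskip

For $K\ge1$ and $0<\lambda\le1$, put $m_{K,\lambda}(y)=(K^2+\lambda^2R(y/\lambda))^{1/2}$. Convexity of $\sqrt R$ means $\nabla R\otimes\nabla R\le2RR''$. It follows that
\[
m_{K,\lambda}''\ge K^2m_{K,\lambda}^{-3}\sum_aq_a(y/\lambda)\pi_a . \tag{2.3}
\]
A {\em weight} is a positive convex function $m=Cm_{1,\lambda}+J$, where $J\in C_c^\infty$ is admissible. By (G3), $\nabla m$ is bounded, while $m''$, $m-y\cdot\nabla m$ and all their derivatives are $O(\la y\ra^{-1})$.

\stat{Lemma 2.2}{{\rm(a)} If $J\in C_c^\infty(X)$ is real and admissible, there is a weight $m$ such that $m+J$ is a weight.

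{\rm(b)} Every point of $X$ has admissible bump functions of arbitrarily small support, equal to $1$ near that point. The admissible functions in $C_c^\infty(X)$ are dense in $C_0(X)$.}

\pf (a) For small $\lambda$, (G1) shows that $J''=\pi_aJ''\pi_a$ on the support of $q_a(\cdot/\lambda)$. Hence $J''\ge-C\sum q_a(y/\lambda)\pi_a$. Since $J$ has compact support, (2.3) shows that a large multiple of $m_{1,\lambda}$ will do.

(b) Let $R^a$ be Graf's function for $X^a$. Take $F_0\in C_c^\infty({\bf R})$ equal to $1$ near $R^a(0)$, and $\theta\in C_c^\infty(Y_a)$. For small $\lambda$, the function
\[
J(y)=\theta(y_a)F_0\big(R^a(y^a/\lambda)\big) \tag{2.4}
\]
vanishes near $X_b$ if $b\not\le a$. It depends only on $y_b$ near $X_b$ if $b\le a$. So it is admissible. Admissible functions form an algebra, and the Stone--Weierstrass theorem gives the density. \qed

\sect{3}{The intercept estimate} Put
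\[
g(s)=\pi^{-1/2}\int_{-\infty}^se^{-u^2}du,\qquad f(s)=\int_{-\infty}^sg(u)^2du .
\]
Then $f\ge0$, and $f(s)-s_+$ is bounded. With $z=\tau u+(1-\tau)v$, one has
\[
\frac{f(u)-f(v)}{u-v}-g(u)g(v)=\frac{(u-v)^2}2\Big[\Big(\int_0^1g'(z)d\tau\Big)^2-\int_0^1\tau(1-\tau)f'''(z)d\tau\Big]. \tag{3.1}
\]
The Fourier transforms of $g'$ and $f'''$ decay faster than any exponential. The right side of (3.1) is therefore $(u-v)^2\int e^{i(s_1u+s_2v)}d\sigma(s_1,s_2)$, for a complex measure $\sigma$ with all exponential moments finite.

\stat{Lemma 3.1}{Let $A(t)$ be a self-adjoint first-order differential operator, $\Lambda>0$ a constant, and $B=A/\Lambda$. Suppose that $\|e^{isB}u\|_1\le Ce^{C|s|}\|u\|_1$, and that $DA=-Q+\mathcal E$ with $Q\ge0$ and $\mathcal E$ bounded. For a normalized solution in $\cD$,
\[
\la A_+\ra_{t_1}+\int_{t_0}^{t_1}\la g(B)Qg(B)\ra_t\,dt\le\la A_+\ra_{t_0}+C\Lambda+\int_{t_0}^{t_1}\big(\|\mathcal E\|+\Lambda^{-2}r(t)\big)dt ,
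\]
where $r(t)=\int|\la e^{-is_1B}\psi(t),\ad_A^2(DA)e^{is_2B}\psi(t)\ra|\,d|\sigma|$.}

\pf In the spectral representation of $B$, the derivative $\Lambda Df(B)$ is obtained by multiplying the kernel of $DA$ by the divided difference of $f$. By (3.1),
\[
\Lambda Df(B)=g(B)(DA)g(B)+\Lambda^{-2}\int e^{is_1B}\ad_A^2(DA)e^{is_2B}d\sigma .
\]
Take expectations and integrate, using $\|\Lambda f(B)-A_+\|\le C\Lambda$. \qed

\stat{Lemma 3.2}{If $\|J\|\le C$ and $\|[A,J]\|\le C\Lambda$, then $\la Ju,A_+Ju\ra\le C'(\la u,A_+u\ra+\Lambda\|u\|^2)$.}

\pf Let $h=(1+f)^{1/2}$, so that $h(s)^2$ is comparable to $1+s_+$. The derivative $h'$ is a symbol of order $-1/2$, and so has an integrable Fourier transform. Hence $\|[h(A/\Lambda),J]\|\le C''$. \qed

We shall use functions $M(t,x)=\rho\,m(y)$, $y=x/\rho$, of two types.

\medskip
(I) $m$ is a weight on $X$, $\rho=t$, and $G$ is any comparison Hamiltonian.

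(II) $G=H_a+W$, $m$ is the weight $m_{1,1}$ of $X^a$, and $\rho=t^\delta$. In formulas involving $M$, the symbols $x$ and $p$ then stand for $x^a$ and $p^a$.
\medskip

\noindent The {\em intercept} of $M$ is
\[
A=M-t\,DM,\qquad DM=\re(\nabla m\cdot p)+\dot\rho\,(m-y\cdot\nabla m).
\]
It does not depend on the potential. A solution is {\em $K$-regular} at time $T$ if it lies in $\cD$ and
\[
\|\psi\|\le K,\qquad\|p\psi(T)\|^2\le KT,\qquad\la A_+\ra_T\le KT^\delta .
\]

\stat{Proposition 3.3}{There is $T_0$ such that a solution which is $K$-regular at some $T\ge T_0$ is $K'$-regular at all later times, with $K'$ independent of $T$.}

\pf The bound $\|\psi(t)\|_1^2\le Ct$ is (2.2). Let $V$ be the potential of $G$. Then $DA=-tD^2M$, where
\[
D^2M=\rho^{-1}(p-\dot\rho y)\cdot m''(p-\dot\rho y)+\ddot\rho\,(m-y\cdot\nabla m)-\tfrac14\rho^{-3}\Delta^2m-\nabla m\cdot\nabla V. \tag{3.2}
\]
The first term is nonnegative. By admissibility, $\nabla m\cdot\nabla V_b$ vanishes for $|x^b|<c\rho$, and for $t\ge T_0$ this region contains the support of $S_b$. Hence $\nabla m\cdot\nabla V=O(\rho^{-1-\mu})$. Since $\delta(1+\mu)\ge2-\delta$, the last three terms of (3.2) are $O(t^{\delta-2})$.

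Fix $t_1\ge T$ and put $\Lambda=t_1^\delta$. For $t\le t_1$, the commutator $[B,p]$ is $O(\kappa)$ from $H^1$ to $L^2$, where $\kappa=t/(\rho\Lambda)\le1$. So Lemma 3.1 applies on $[T,t_1]$, with $\|\mathcal E\|\le Ct^{\delta-1}$. It remains to show that
\[
\int_T^{t_1}r(t)\,dt\le Ct_1^{3\delta}. \tag{3.3}
\]
Each commutation with $A$ costs a factor $t/\rho$. Thus
\[
\ad_A^2(DA)=t^3\rho^{-3}\big(p\cdot b_2\,p+\re(b_1\cdot p)+b_0\big), \tag{3.4}
\]
with $b_0=O(1)$ and $b_1,b_2=O(\la y\ra^{-1})$. For type (I) this gives $r(t)\le Ct$, and (3.3) follows from $2<3\delta$.

For type (II) we need more. In the region $|y^e|<c$, where $e$ is any decomposition, $A$ and the first term of (3.2) involve only $x_e$ and $p_e$. Hence $b_2=\pi_eb_2\pi_e$ and $b_1=\pi_eb_1$ there. Work on an interval $[t',2t']$, put $\rho_0=\rho(t')$, fix a small $\lambda$, and let $Z$ be the vector of operators
\[
Z_e=\la x/\rho_0\ra^{-1/2}q_e(x/\lambda\rho_0)\,p_e .
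\]
Since $\sum q_e^2$ is bounded below, (3.4) gives
\[
|\la u,\ad_A^2(DA)u'\ra|\le Ct^{3-3\delta}(\|Zu\|+\|u\|)(\|Zu'\|+\|u'\|).
\]
Also $[B,Z]$ is $O(\kappa)$ from $H^1$ to $L^2$, so that $\|Ze^{isB}u\|\le\|Zu\|+Ce^{C|s|}\kappa\|u\|_1$. As $\kappa\le t^{1-2\delta}$, we obtain
\[
r(t)\le Ct^{3-3\delta}\big(\|Z\psi(t)\|^2+t^{3-4\delta}\big). \tag{3.5}
\]

To estimate $Z\psi$, apply (3.2) with the constant scale $\rho_0$ and the function $m_{n,\lambda}$, whose derivatives are bounded uniformly in $n\ge1$. The expectation of $DM$ is $O(t^{1/2})$. Integration and (2.3) give
\[
\frac1{n\rho_0}\int_{t'}^{2t'}\sum_e\big\|1(\la x/\rho_0\ra\le n)\,q_e(x/\lambda\rho_0)\,p_e\psi(t)\big\|^2dt\le Ct'^{1/2}.
\]
Sum over dyadic $n\le2t'$. The region $\la x/\rho_0\ra>t'$ contributes only $O(1)$ to $\|Z\psi\|^2$. The mean of $\|Z\psi\|^2$ on $[t',2t']$ is therefore $O(t'^{\delta-1/2}\log t')$.

Since $\delta>7/10$, both $\delta-\frac12$ and $3-4\delta$ are less than $6\delta-4$. By (3.5), the mean of $r$ on $[t',2t']$ is $O(t'^{3\delta-1})$. This proves (3.3). \qed

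In particular, every solution with data in $\cD$ is $K$-regular at all $t\ge T_0$, for some fixed $K$.

\sect{4}{Comparison of evolutions} Let $\eta\in C_c^\infty(0,\infty)$ be real, and let $F(s)=\int_s^\infty\eta^2$. A {\em cutoff} is a function
\[
\Phi=F(u),\qquad u=(M-\epsilon t)/t^\beta .
\]
For type (I) we take $\beta=1$ and $\epsilon=0$. For type (II) we take $\delta<\beta<1$ and $\epsilon\ge0$. Since $DM=(M-A)/t$,
\[
D\Phi=-(1-\beta)t^{-1}u\,\eta(u)^2+t^{-1-\beta}\eta(u)A\eta(u)\le\mathcal R,\qquad \mathcal R=t^{-1-\beta}\eta(u)A_+\eta(u).
\]
Now $\|[A,\eta(u)]\|\le Ct^{1-\beta}\le Ct^\delta$. Lemma 3.2 and Proposition 3.3 show that, for a $K$-regular solution,
\[
\la\mathcal R\ra_t\le C_Kt^{\delta-\beta-1}, \tag{4.1}
\]
uniformly in $\epsilon$. Put $\mathcal F=2\mathcal R-D\Phi$. Since $\Phi$ is bounded, we have
\[
\pm D\Phi\le\mathcal F,\qquad\int_T^\infty\la\mathcal F\ra_t\,dt\le C_K \tag{4.2}
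\]
for every solution which is $K$-regular at $T$.

\stat{Lemma 4.1}{Let $G_1,G_2$ be comparison Hamiltonians with propagators $U_1,U_2$. Let $J(t)$ be a finite linear combination of cutoffs, each of a type allowed for both. If $\|(G_1-G_2)J\|$ is integrable at infinity, then
\[
\slim_{t\to\infty}U_2(1,t)J(t)U_1(t,1)
\]
exists.}

\pf Let $\psi(t)$ be a solution for $G_1$ with data in $\cD$, and put $u_t=U_2(1,t)J(t)\psi(t)$. By Lemma 3.2, the solution $\phi(t)=U_2(t,T)J(T)\psi(T)$ is $K$-regular at $T$ for each of the intercepts involved, with $K$ independent of $T$. We have
\[
\frac d{dt}\la\phi,J\psi\ra=\la\phi,(DJ)\psi\ra+i\la\phi,(G_2-G_1)J\psi\ra .
\]
By (4.2), $|\la\phi,(D\Phi)\psi\ra|\le\la\phi,\mathcal F\phi\ra^{1/2}\la\psi,\mathcal F\psi\ra^{1/2}$ for each cutoff $\Phi$ in $J$. The integral of $\la\phi,\mathcal F\phi\ra$ over $[T,\infty)$ is bounded uniformly in $T$, while that of $\la\psi,\mathcal F\psi\ra$ tends to zero. Hence
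\[
\big|\la u_T,u_t\ra-\|u_T\|^2\big|\le\epsilon_T\quad\text{for }t\ge T,\qquad \epsilon_T\to0 .
\]
It follows that $\|u_t-u_T\|^2\le\|u_t\|^2-\|u_T\|^2+2\epsilon_T$. The bounded function $\|u_t\|^2$ is thus almost increasing, and converges. The same inequality now shows that $u_t$ converges. \qed

The lemma applies to $J(x/t)$ whenever $J\in C_c^\infty$ is real and admissible. Indeed, take $m$ as in Lemma 2.2(a). Let $\eta=1$ on an interval containing the values of $m$ and $m+J$ on $\operatorname{supp}J$. Then $J=F(m)-F(m+J)$.

Take $G_1=G_2=H$. By Lemma 2.2(b), the limit in Theorem 1(b) exists for all $J\in C_0(X)$. It defines a $*$-representation of $C_0(X)$, and hence the measure $E$. Note that
\[
\psi\in\ker E(X)\quad\Longleftrightarrow\quad\|1(|x|\le Kt)\psi(t)\|\to0\text{ for every }K. \tag{4.3}
\]

A solution has {\em zero $a$-velocity} if $\|1(|x^a|>\epsilon t)\psi(t)\|\to0$ for every $\epsilon>0$. Let $\Phi_\epsilon$ be the cutoff of type (II), normalized by $F(0)=1$.

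\stat{Lemma 4.2}{If a solution for $H_a+W$ has zero $a$-velocity, then $\Phi_0\psi(t)\sim\psi(t)$.}

\pf For data in $\cD$, (4.1) gives $\la\Phi_\epsilon\ra_t\le\la\Phi_\epsilon\ra_T+CT^{\delta-\beta}$ for $t\ge T\ge T_0$. Also $\Phi_\epsilon\ge1(M\le\epsilon t)$. Let $t\to\infty$, then $\epsilon\to0$, then $T\to\infty$, to obtain
\[
\lim_{\epsilon\to0}\limsup_{t\to\infty}\la1(M\le\epsilon t)\ra_t\le\liminf_{T\to\infty}\la\Phi_0\ra_T .
\]
Both sides are norm continuous in the initial data, so the inequality holds for all solutions. For zero $a$-velocity the left side is $\|\psi\|^2$. \qed

\sect{5}{States of zero velocity} Periodicity has not been used so far. It enters in the following theorem.

\stat{Theorem 2}{If $\|1(|x|>\epsilon t)\psi(t)\|\to0$ for every $\epsilon>0$, then $\psi\in\cH_{pp}(\Theta)$.}

We first show that distant clusters are almost at rest. Let $\|\psi\|=1$, let $\Av_T$ be the mean over $T\le t\le2T$, and put $q_a^\ell=q_a(x/\ell)$.

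\stat{Lemma 5.1}{Under the hypothesis of Theorem 2, for all large $\ell$,
\[
\limsup_{T\to\infty}\Av_T\|\min(1,|p_a|)\,q^\ell_a\psi(t)\|^2\le C\ell^{-\mu/2}.
\]}

\pf Let $M=\ell^2R(x/\ell)$ and $\Gamma=DM$. By (G2) and (G3),
\[
D\Gamma=Q+O(\ell^{-\mu}),\qquad Q=p\cdot R''(x/\ell)p\ge2\sum_ap_a\cdot q_a^\ell p_a ,
\]
and $\ad_\Gamma^2(D\Gamma)$ is bounded from $H^1$ to $H^{-1}$. Let $\phi(t)$ be a normalized solution with data in $\cD$. Put $\Lambda=\ell^{-\mu}T$ and $k=\ell^{\mu/2}$. Apply Lemma 3.1, starting at time $1$, to $A=-\Gamma$ and to $A=k\Lambda-\Gamma$. By (2.2), the terms containing $r$ stay bounded as $T\to\infty$. For large $T$ we obtain
\[
\la\Gamma_-\ra_t\le C\Lambda\quad(t\le2T),\qquad\Av_T\la\gamma Q\gamma\ra_t\le C\ell^{-\mu/2}. \tag{5.1}
\]
Here $\gamma=g(k-\Gamma/\Lambda)$, expectations are taken in $\phi(t)$, and $C$ is independent of $\phi$ and $\ell$.

Next let $\zeta=\zeta_0(M/\Lambda T)$, where $\zeta_0\in C_c^\infty({\bf R})$ is real and equals $1$ on $[0,1]$. The operator $\zeta\Gamma\zeta$ is the Heisenberg derivative of a function bounded by $C\Lambda T$. Hence $\Av_T\la\zeta\Gamma\zeta\ra_t\le C\Lambda$. Since $[\Gamma,\zeta]=O(1)$, Lemma 3.2 and (5.1) give $\Av_T\la\zeta\Gamma_+\zeta\ra_t\le C\Lambda$. Now $(1-g(k-s))^2\le C(1+s_+)/k$, and therefore
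\[
\Av_T\|(1-\gamma)\zeta\phi(t)\|^2\le C\ell^{-\mu/2}.
\]

Write $\phi=\gamma\phi+(1-\gamma)\zeta\phi+(1-\gamma)(1-\zeta)\phi$, and use $\|p_aq_a^\ell\gamma\phi\|^2\le C\la\gamma Q\gamma\ra+C\ell^{-2}$. We find
\[
\limsup_T\Av_T\|\min(1,|p_a|)q_a^\ell\phi(t)\|^2\le C\ell^{-\mu/2}+C\limsup_T\Av_T\|(1-\zeta)\phi(t)\|^2 .
\]
This extends by continuity to all normalized solutions. For $\phi=\psi$ the last term vanishes, because $|x|\ge c\ell^{-\mu/2}T$ on the support of $1-\zeta$. \qed

\noindent{\em Proof of Theorem 2.}\quad We begin by showing that
\[
\lim_{K\to\infty}\limsup_{T\to\infty}\Av_T\|1(|p|>K)\psi(t)\|^2=0. \tag{5.2}
\]
The free evolution has the local smoothing property
\[
\int_{\bf R}\|1(|x^a|\le C\ell)\,h(p^a/K)e^{-itp^2/2}u\|^2dt\le C'\ell K^{-1}\|u\|^2 ,
\]
where $h$ is smooth, vanishes near $0$, and equals $1$ outside a ball. Together with (2.1), this shows that the mean of $\|q_a^\ell h(p^a/K)\psi(t)\|^2$ over any interval of length $\tau\le1$ is at most $C(\tau+\ell/K\tau)$. Also $[q_a^\ell,h(p^a/K)]=O(1/K)$. So for fixed $\ell$, the internal momentum of $q_a^\ell\psi(t)$ is bounded in the mean, in the sense of (5.2). Lemma 5.1 controls its intercluster momentum. Summing over $a$ and letting $\ell\to\infty$ gives (5.2).

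Let $U_a$ be the propagator of $H_a$. For large $\ell$, (G1) shows that $q_a^\ell H-H_aq_a^\ell$ is $O(\ell^{-\mu})$ from $H^1$ to $L^2$. By Duhamel's formula and (2.2),
\[
\big\|\big(q_a^\ell U(s,0)-U_a(s,0)q_a^\ell\big)1(|p|\le K)\big\|\le C_K\ell^{-\mu},\qquad0\le s\le1. \tag{5.3}
\]
By (2.2), the statement (5.2) also holds for means over integer times. Since $U_a$ commutes with $p_a$, (5.3) then shows that the upper limit in Lemma 5.1, taken over integer times, tends to zero as $\ell\to\infty$.

Fix a free ultrafilter on the integers $T\geq1$. Let $\hat\cH$ be the Hilbert space obtained from the bounded sequences in $\cH$ with the semi-inner product
\[
\la u,v\ra=\lim_T\frac1T\sum_{T\le n<2T}\la u_n,v_n\ra .
\]
Bounded operators on $\cH$ act termwise on $\hat\cH$. The shift $\Sigma$ is unitary and commutes with all of them. The vector $\hat\psi=(\Theta^n\psi)$ satisfies $\Sigma\hat\psi=\Theta\hat\psi$.

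For each pair $b$, the projections $1(|x^b|\le\ell)$ increase on $\hat\cH$ to a projection $e_b$ as $\ell\to\infty$. Put
\[
\Pi_a=\prod_{b\le a}e_b\prod_{b\not\le a}(1-e_b).
\]
These projections are mutually orthogonal. By the triangle inequality their sum is $I$. By (G1), $q_a^\ell\to\Pi_a$ strongly on $\hat\cH$.

Let $\psi_a=\Pi_a\hat\psi$. By Lemma 5.1 at integer times, $\min(1,|p_a|)\psi_a=0$. By (5.2) and (5.3),
\[
\Sigma\psi_a=\Pi_a\Theta\hat\psi=U_a(1,0)\psi_a=\Theta^a\psi_a. \tag{5.4}
\]
The vector $\psi_a$ is approximated by its cutoffs to bounded $x^a$, by the definition of $\Pi_a$. It is approximated by its cutoffs to bounded $p^a$, by (5.2). So $C_n\psi_a\to\psi_a$ for some compact operators $C_n$ on $L^2(X^a)$. Consequently there is a positive trace class operator $\varrho_a$ such that
\[
\la\psi_a,B\psi_a\ra=\operatorname{tr}(\varrho_aB)
\]
for all bounded $B$ on $L^2(X^a)$.

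By (5.4), $\varrho_a$ commutes with $\Theta^a$. Its range is therefore spanned by eigenvectors of $\Theta^a$. Finally,
\[
\la\psi,\Theta^n\psi\ra=\la\hat\psi,\Sigma^n\hat\psi\ra=\sum_a\operatorname{tr}\big(\varrho_a(\Theta^a)^n\big).
\]
The right side is the sequence of Fourier coefficients of a pure point measure. Hence $\psi\in\cH_{pp}(\Theta)$. \qed

\sect{6}{Proof of Theorem 1} The orbit of a vector in $\cH_{pp}(\Theta)$ is precompact. With Theorem 2, this gives $\Ran E(\{0\})=\cH_{pp}(\Theta)$, which settles the one-cluster case.

Fix another decomposition $a$ and a compact set $\mathcal C\subset Y_a$. Choose $J$ as in (2.4), equal to $1$ near $\mathcal C$. Choose a real $\tilde J\in C_c^\infty(X)$ which equals $1$ on $\operatorname{supp}J$ and vanishes near each $X_b$ with $b\not\le a$. Put
\[
W(t,x)=\tilde J(x/t)I_a(t,x),\qquad G_1=H_a+W(t,x),\qquad G_2=H_a+W(t,x_a).
\]
For large $t$ we have $(H-G_1)J(x/t)=0$. Take $\delta<\beta<\mu$. On the support of $\Phi_0$ one has $|x^a|\le Ct^\beta$, so that
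\[
\|(G_1-G_2)\Phi_0\|\le Ct^{\beta-1-\mu},
\]
which is integrable. Lemma 4.1 thus applies in both directions to $H,G_1$ with $J(x/t)$, and to $G_1,G_2$ with $\Phi_0$.

The propagator of $G_2$ is $U^a(t,1)\otimes u(t)$, where $u(t)$ is generated by $\frac12p_a^2+W(t,x_a)$. Let $u_D(t)$ be generated by $\frac12p_a^2+W(t,tp_a)$. Along either evolution, for Schwartz data, the Heisenberg equation gives $\|(x_a-tp_a)\phi(t)\|=O(t^{1-\mu}\log t)$. The standard first-order expansion [4] gives
\[
\|(W(t,x_a)-W(t,tp_a))\phi\|\le Ct^{-1-\mu}\big(\|(x_a-tp_a)\phi\|+\|\phi\|\big).
\]
Since $2\mu>1$, Cook's method shows that $u(t)^*u_D(t)$ and its adjoint converge strongly. On states with $p_a\in\mathcal C$, the evolutions $U^a(t,0)\otimes u_D(t)$ and $U_a^D(t)$ differ only by a time-independent phase depending on $p_a$.

{\em Existence.} Let $\phi=P^a\phi$ have $p_a$ supported in $\mathcal C$. Then $U_a^D(t)\phi$ is asymptotic to a solution for $G_2$. Its internal orbit is precompact, so $\Phi_0$ acts on it asymptotically as the identity. By Lemma 4.1 it is asymptotic to a solution for $G_1$. The distribution of $x/t$ concentrates on $\mathcal C$, so $J(x/t)$ also acts asymptotically as the identity. By Lemma 4.1 again, $U_a^D(t)\phi\sim U(t,0)\psi$ for some $\psi\in\Ran E(\mathcal C)$.

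As $\mathcal C$ varies, such $\phi$ are dense in $\Ran P^a$. Hence $\Omega_a$ exists and is isometric on $\Ran P^a$, with range contained in $\Ran E(Y_a)$.

{\em The range.} Let $\psi\in\Ran E(\mathcal C)$. Then $J(x/t)\psi(t)\sim\psi(t)$, so $\psi(t)$ is asymptotic to a solution for $G_1$. That solution has zero $a$-velocity. By Lemmas 4.2 and 4.1,
\[
\psi(t)\sim\big(U^a(t,0)\otimes u_D(t)\big)\phi
\]
for some $\phi$. Expand $\phi$ in an orthonormal basis of $L^2(X_a)$. Each coefficient has zero velocity under $U^a$. Theorem 2, applied to $H^a$, gives $\phi=P^a\phi$.

Since $x_a/t$ concentrates on $\mathcal C$ and $x_a/t-p_a\to0$, the vector $\phi$ has $p_a$ supported in $\mathcal C$. Thus $\psi\in\Ran\Omega_a$. This range is closed, so it equals $\Ran E(Y_a)$. Parts (a) and (b) are proved.

{\em The remaining states.} The orthogonal complement of all the ranges is $\ker E(X)$. We show that the kinetic energy diverges on it. Let $A$ be the intercept of type (I) for $m=m_{1,1}$, that is,
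\[
A=t\,y\cdot\nabla m-t\re(\nabla m\cdot p),\qquad y=x/t .
\]
Put $J=\vartheta(x/\ell t)\chi(p/K)$. Here $\chi\in C_c^\infty$ equals $1$ on the unit ball, while $\vartheta$ is smooth, vanishes on the unit ball, and equals $1$ outside the ball of radius $2$. Then $[A,J]$ is bounded uniformly in $t$, and $\|pJu\|\le CK\|Ju\|+Ct^{-1}\|u\|$. Since $y\cdot\nabla m\ge c|y|-C$, we obtain, for $\ell$ large in terms of $K$,
\[
\la Ju,AJu\ra\ge t\|Ju\|^2-C\|u\|^2 .
\]
Lemma 3.2 and Proposition 3.3 now give $\|J\psi(t)\|^2=O(t^{\delta-1})$ for data in $\cD$. Hence $J\psi(t)\to0$ for all $\psi$.

If $\psi\in\ker E(X)$, then $\vartheta(x/\ell t)\psi(t)\sim\psi(t)$ by (4.3). The two factors of $J$ commute up to $O(1/t)$, so $\chi(p/K)\psi(t)\to0$. Thus $\ker E(X)\subset\cH_\infty$. Conversely, the momentum is bounded in probability on each $\Ran\Omega_a$, so $\cH_\infty$ is orthogonal to these ranges. With (4.3), this proves (c). \qed

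\sect{7}{Growth of the energy} In this section $S_b=0$. The subspace $\cH_\infty$ has no classical counterpart, as the next result shows when the extra force is zero.

\stat{Proposition 7.1}{For every $I$ there is $K$ such that all solutions of
\[
\dot x=p,\qquad \dot p=-\sum_b\nabla V_b(t,x^b)+F(t),\qquad\int|F|\,dt\le I,
\]
satisfy $|p(t)-p(s)|\le K$ for all $s\le t$.}

\pf Use induction on $\dim X$, the case $X=\{0\}$ being trivial. Let $K'$ serve for all proper subsystems with impulse $I+1$, and put $K''=K'+I+2$. Take $v$ large, and suppose first that $|p(s)|>Cv$. By (G1), there is $a$ with $X^a\ne X$ such that $|p^b(s)|\ge cv$ for all $b\not\le a$.

As long as $|p(t)-p(s)|\le K''$, each such $x^b$ advances in a fixed direction with speed at least $cv/2$. The total impulse due to these pairs is therefore $O(1/v)$, and is at most $1$ for large $v$. Then $p_a$ changes by at most $I+1$, and $p^a$ by at most $K'$. So the bound $K''$ is never attained.

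If $|p(s)|\le Cv$, apply this from the first time at which $|p|=2Cv$. \qed

The quantum analogue holds for times of any polynomial length.

\stat{Theorem 3}{Let $S_b=0$. There is $C_0$ such that, for every $n$ and all $v\ge1$,
\[
\|1(|p|>C_0v)\,U(t,s)\,1(|p|\le v)\|\le C_n/v\qquad\text{if }|t-s|\le v^n .
\]
In particular, $\|1(|p|>|t|^\epsilon)\psi(t)\|\to0$ for every $\psi\in\cH$ and every $\epsilon>0$.}

\pf We apply admissible functions to $p/v$. Put $w_b=\la x^b\ra^{-(1+\mu)/2}$. Let $\chi\in C_c^\infty$ be real and admissible, and let $\phi(x)$ be real with bounded derivatives of all orders $\geq0$.

In the asymptotic expansion of $[V_b,\chi(p/v)]$, every term contains a derivative of $V_b$ and a derivative of $\chi$ along $X^b$. The latter is supported away from $X_b$. Hence, for a normalized solution and any $j$,
\[
\big|\la i[V,\chi(p/v)\phi\,\chi(p/v)]\ra_t\big|\le Cv^{-1}\sum_b\|w_b\,\zeta_b(p/v)\psi(t)\|^2+C_jv^{-j}, \tag{7.1}
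\]
where $V=\sum V_b$ and $\zeta_b\in C_c^\infty(X\setminus X_b)$.

For $\zeta\in C_c^\infty(X\setminus X_b)$, let $\mathcal I(b,\zeta)$ be the integral of $\|w_b\zeta(p/v)\psi(t)\|^2$ over a time interval of length at most $v^n$. Suppose that all these integrals are $O(v^k)$, uniformly in the solution and the interval. This is so for $k=n$.

By Lemma 2.2(b) and a partition of unity, we may assume that $\chi=1$ on $\operatorname{supp}\zeta$, where $\chi$ is admissible and supported in a half-space $\xi\cdot e\ge c>0$, with $e$ a unit vector in $X^b$. Take $\phi=\phi_0(x\cdot e)$, with $\phi_0'(z)=\la z\ra^{-1-\mu}$. Then
\[
\la i[\tfrac12p^2,\chi\phi\chi]\ra_t\ge\tfrac12cv\,\|w_b\chi\psi(t)\|^2-C_jv^{-j}.
\]
Since $\chi\phi\chi$ is bounded, (7.1) gives $\mathcal I(b,\zeta)=O(v^{-1}+v^{k-2})$. After finitely many steps, all the integrals are $O(v^{-1})$.

Finally, take $\phi=1$, and take $0\le\chi\le1$ admissible and equal to $1$ on the unit ball. By (7.1), the expectation of $\chi(p/v)^2$ changes by $O(v^{-2})$. This proves the norm estimate. The last statement follows with $v=|t|^\epsilon/C_0$. \qed

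\sect{8}{Coulomb systems} Consider particles in ${\bf R}^3$, with arbitrary masses $m_j>0$ and charges $e_j$, in a continuous electric field ${\bf E}(t)$ of period $1$ and mean zero:
\[
\tilde H(t)=\sum_j\Big(-\frac{\Delta_j}{2m_j}-e_j{\bf E}(t)\cdot x_j\Big)+\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}.
\]
Let $c_j(t)$ be a periodic solution of $m_j\ddot c_j=e_j{\bf E}$. Translate $x_j$ by $c_j(t)$, and the corresponding momentum by $m_j\dot c_j(t)$. Up to a scalar phase, this periodic unitary transformation removes the field (see [11], [15]). After separation of the center of mass it leads to (1), with
\[
V_{ij}=\frac{e_ie_j}{|x_i-x_j+c_i(t)-c_j(t)|}.
\]
Cutting off the singularity shows that Hypothesis A holds with $\mu=1$.

\stat{Theorem 4}{For every Coulomb system in a periodic electric field of mean zero, all the Dollard wave operators exist. Every state is uniquely an orthogonal sum of a bound state of the period operator, of states in the ranges of the wave operators, and of a state whose kinetic energy tends to infinity in probability.}

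The three kinds of state are preserved by permutations of identical particles. The theorem therefore also holds with spin and statistics.

\begin{thebibliography}{99}\small
\bibitem{1} T. Adachi, Scattering theory for $N$-body quantum systems in a time-periodic electric field, Funkcial. Ekvac. 44 (2001), 335--376.
\bibitem{2} P. Deift and B. Simon, A time-dependent approach to the completeness of multiparticle quantum systems, Comm. Pure Appl. Math. 30 (1977), 573--583.
\bibitem{3} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body quantum systems, Ann. of Math. 138 (1993), 427--476.
\bibitem{4} J. Derezi\'nski and C. G\'erard, {\em Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
\bibitem{5} V. Enss and R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. 36 (1995), 3902--3921.
\bibitem{6} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990), 73--101.
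\bibitem{7} J. S. Howland, Scattering theory for Hamiltonians periodic in time, Indiana Univ. Math. J. 28 (1979), 471--494.
\bibitem{8} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.
\bibitem{9} H. Kitada and K. Yajima, A scattering theory for time-dependent long-range potentials, Duke Math. J. 49 (1982), 341--376.
\bibitem{10} M. Lewin, Geometric methods for nonlinear many-body quantum systems, J. Funct. Anal. 260 (2011), 3535--3595.
\bibitem{11} J. S. M\o ller and E. Skibsted, Spectral theory of time-periodic many-body systems, Adv. Math. 188 (2004), 137--221.
\bibitem{12} S. Nakamura, Asymptotic completeness for three-body Schr\"odinger equations with time-periodic potentials, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 33 (1986), 379--402.
\bibitem{13} I. M. Sigal and A. Soffer, The $N$-particle scattering problem: asymptotic completeness for short-range systems, Ann. of Math. 126 (1987), 35--108.
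\bibitem{14} I. M. Sigal and A. Soffer, Long-range many-body scattering. Asymptotic clustering for Coulomb-type potentials, Invent. Math. 99 (1990), 115--143.
\bibitem{15} E. Skibsted, Finite energy subspace for time-periodic Schr\"odinger operators, arXiv:2602.05719 (2026).
\bibitem{16} K. Yajima, Scattering theory for Schr\"odinger equations with potentials periodic in time, J. Math. Soc. Japan 29 (1977), 729--743.
\bibitem{17} K. Yajima, Existence and regularity of propagators for multi-particle Schr\"odinger equations in external fields, Comm. Math. Phys. 347 (2016), 103--126; arXiv:1508.05724.
\end{thebibliography}
\end{document}
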